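\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\col}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}
\newcommand{\itimes}{\mathbin{\overset{\smile}{\otimes}}}
\newcommand{\ptimes}{\mathbin{\overset{\frown}{\otimes}}}
\newcommand{\htimes}{\otimes_{\rm h}}
\newcommand{\Min}[1]{{\rm Min}(#1)}
\newcommand{\Ball}[1]{{\rm Ball}(#1)}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Tensor products of one-sided $M$-embedded spaces]{Tensor Products and Local Reflexivity of One-sided $M$-embedded Operator Spaces}
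\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharma proved that the operator spaces which are right $M$-ideals in their bidual are stable under subspaces, quotients and certain finite dimensional tensor products. We find the optimal tensor form of this stability. For the injective, the projective and both Haagerup tensor products, we determine all operator spaces with which one can tensor without leaving the class. In particular, passing to infinite columns does not preserve the class. We also show that a space in the class with the $\lambda$-completely bounded approximation property is $\lambda/(2-\lambda)$-locally reflexive if $\lambda<2$, that this constant is sharp, and that no constant works for $\lambda=2$. This answers two questions of Sharma in the negative.
\end{abstract}

\maketitle

\section{Introduction}

$M$-ideals go back to Alfsen and Effros \cite{AE}, who found a norm condition singling out the subspaces of a Banach space that behave like two-sided ideals. The Banach spaces which are $M$-ideals in their bidual, the $M$-embedded spaces, were investigated by Harmand and Lima \cite{HL} and are the subject of Chapter III of \cite{HWW}. For operator spaces there are the complete $M$-ideals of Effros and Ruan \cite{ER1} and the one-sided $M$-ideals of Blecher, Effros and Zarikian \cite{BEZ,BZ}. The corresponding one-sided $M$-embedded spaces were introduced by Sharma \cite{Sh}, and further examples appear in \cite{ABS}. At the base of her theory is a stability theorem: if $X$ is right $M$-embedded, then so are its subspaces and quotients \cite[Theorem 2.6]{Sh}. The same holds for the matrix spaces $M_{m,n}(X)$ \cite[Proposition 2.7]{Sh}, and for the Haagerup tensor products $X\htimes E$ with $E$ finite dimensional \cite[Theorem 2.9]{Sh}. She asked whether it holds for the infinite column space $C_\infty(X)$, and whether right or completely $M$-embedded spaces are locally reflexive, at least in the presence of the completely bounded approximation property (see the discussions after Proposition 2.7 and Lemma 3.9 of \cite{Sh}). As far as we know, both questions have remained open.

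In this paper we determine exactly how far the stability extends under tensor products. Let $E\neq\{0\}$ be an arbitrary operator space, and write $\itimes$ and $\ptimes$ for the injective and projective operator space tensor products. We prove that the class of right $M$-embedded spaces is preserved by
\begin{enumerate}
\item[(a)] $X\mapsto E\itimes X$ if and only if every separable subspace of $E$ embeds almost completely isometrically in $\K_0=\oplus^0_n M_n$ (Theorem \ref{injective});
\item[(b)] $X\mapsto X\htimes E$ if and only if $C_\infty(E)$ and $C_\infty(E^*)$ are reflexive (Theorem \ref{haagerup});
\item[(c)] $X\mapsto E\htimes X$, or by $X\mapsto E\ptimes X$, if and only if $E$ is a finite dimensional column Hilbert space (Theorem \ref{projective}).
\end{enumerate}
Thus $M_{m,n}$ may be replaced by any subspace of $\K_0$, and the finite dimensional Haagerup factor by, for instance, $OH$ or a Schatten class $S^p$ with $1<p<\infty$. On the other hand, the question about $C_\infty(X)$ has a negative answer (Corollary \ref{columns}). The hardest step is the necessity in (a). It is an operator space counterpart of the theorem of Kalton and Werner \cite{KW} on almost isometric embeddings into $c_0$. They also observed that the injective tensor product of two $M$-embedded Banach spaces need not be $M$-embedded. In the last section we answer the second question. A one-sided $M$-embedded space with the $\lambda$-completely bounded approximation property, $\lambda<2$, is $\lambda/(2-\lambda)$-locally reflexive. The constant is optimal, and at $\lambda=2$ local reflexivity can fail with every constant, even for a completely $M$-embedded space isometric to $c_0$ (Theorems \ref{lr} and \ref{sharp}).

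Our references for operator spaces are \cite{BLM,ER2}. Scalars are complex and subspaces are closed. A linear map $u$ is applied to matrices entrywise, and $\norm{u}_n$ is its norm on $n\times n$ matrices. We say that $E$ embeds {\em almost completely isometrically} in $V$ if for each $\epsilon>0$ there is a linear map $J:E\to V$ with $\norm{J(x)}\le\norm{x}\le(1+\epsilon)\norm{J(x)}$ for all matrices $x$ over $E$. We write $\oplus^0$ for a $c_0$-sum. The Haagerup tensor product is associative and injective, and $X^*\htimes Y^*\subset (X\htimes Y)^*$ completely isometrically, with equality if one factor is finite dimensional. For a column Hilbert space $H_c$ we have $H_c\htimes X=H_c\itimes X$ and $X\htimes H_c=X\ptimes H_c$. In particular $C_\infty(X)=C_\infty\htimes X$. See \cite[Chapter 9]{ER2} for these facts.

An idempotent $P$ on an operator space $V$ is a {\em complete left $M$-projection} if $\norm{v}=\norm{\left[\begin{smallmatrix}Pv\\ v-Pv\end{smallmatrix}\right]}$ for all matrices $v$ over $V$. By \cite[Theorem 5.1]{BEZ} this is equivalent to
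\begin{equation}\label{tau}
\norm{\col{Pa}{b}}\le\norm{\col{a}{b}}\qquad (a,b\in M_n(V),\ n\ge1).
\end{equation}
The definition gives at once
\begin{equation}\label{sym}
\norm{\col{(2P-I)a}{b}}=\norm{\col{a}{b}},\qquad \norm{Pa+(I-P)b}\le\norm{\col{a}{b}}.
\end{equation}
The space $X$ is {\em right $M$-embedded} if $X^{\perp\perp}$ is the range of a complete left $M$-projection on $X^{(4)}$. Using rows one defines {\em left $M$-embedded} spaces, and a space with both properties is {\em completely $M$-embedded}. We include the reflexive spaces, which trivially have both. Each right-handed result below has a left-handed version with the same proof.

Let $i_X:X\to X^{**}$ be the canonical map, let $\pi_{X^*}=i_{X^*}i_X^*$, and put $P_X=\pi_{X^*}^*$. Then $P_X$ is a projection of $X^{(4)}$ onto $X^{\perp\perp}$, and $P_Xi_{X^{**}}=i_X^{**}$. By \cite[Proposition 2.3]{Sh} and the duality between one-sided $L$- and $M$-projections \cite[Section 3]{BEZ}, $X$ is right $M$-embedded if and only if $P_X$ is a complete left $M$-projection. Finally, we call a Banach space $Z$ a {\em strict $u$-ideal} if $\norm{2P_Z-I}\le1$ (see \cite{GKS}). By \eqref{sym}, one-sided $M$-embedded spaces are strict $u$-ideals.

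\section{A criterion for one-sided $M$-embedded spaces}

We begin by expressing these properties through sequences in the space itself, in the manner of James' criterion for reflexivity \cite{Ja}.

\begin{defn}
Let $A$ and $B$ be bounded operators on a Banach space $Z$. An {\em $(A,B)$-obstruction} consists of a number $\delta>0$ and sequences $(z_k)$ in $\Ball{Z}$ and $(\phi_j)$ in $\Ball{Z^*}$ such that
\[
\re\phi_j(Az_k+Bz_l)\ge1+\delta\qquad\text{whenever } k\le j<l.
\]
A {\em $u$-obstruction} is a $(2I,-I)$-obstruction. A {\em column obstruction} for an operator space $X$ is an $(A,I-A)$-obstruction in some $M_{2n,n}(X)$, where $A$ is the projection onto the upper $n\times n$ block.
\end{defn}

\begin{lemma}\label{james}
There is no $(A,B)$-obstruction in $Z$ if and only if the map $\Theta=i_Z^{**}A^{**}+i_{Z^{**}}B^{**}:Z^{**}\to Z^{(4)}$ is contractive.
\end{lemma}
\begin{proof}
For $\xi\in Z^{**}$, $\Phi\in Z^{***}$ and $\phi=\Phi|_Z$, we have
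\[
\langle\Theta\xi,\Phi\rangle=(A^{**}\xi)(\phi)+\Phi(B^{**}\xi).
\]
Given an obstruction, let $\xi$ and $\Phi$ be the $w^*$-limits of $(z_k)$ and $(\phi_j)$ along a free ultrafilter. Then $\langle\Theta\xi,\Phi\rangle=\lim_k\lim_j\lim_l\phi_j(Az_k+Bz_l)$, so $\norm{\Theta}\ge1+\delta$.

Conversely, if $\norm{\Theta}>1$, choose $\xi$ and $\Phi$ of norm one and real $s,t$ with $s+t>1$, $\re(A^{**}\xi)(\phi)>s$ and $\re\Phi(B^{**}\xi)>t$. We choose $z_1,\phi_1,z_2,\phi_2,\dots$ in the unit balls by Goldstine's theorem. Approximating $\xi$, pick $z_k$ with $\re\phi(Az_k)>s$ and $\re\phi_j(Bz_k)>t$ for $j<k$. Then, approximating $\Phi$, pick $\phi_k$ with $\re\phi_k(Az_i)>s$ for $i\le k$ and $\re(B^{**}\xi)(\phi_k)>t$. This gives an obstruction with $\delta=s+t-1$.
\end{proof}

\begin{prop}\label{criterion}
For an operator space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is right $M$-embedded.
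\item[(ii)] For all $n$ and all $a,b\in M_n(X^{**})$,
\begin{equation}\label{bidual}
\norm{\col{i_X^{**}(a)}{i_{X^{**}}(b)}}\le\norm{\col{a}{b}}.
\end{equation}
\item[(iii)] $X$ has no column obstruction.
\end{enumerate}
Similarly, a Banach space is a strict $u$-ideal if and only if it has no $u$-obstruction.
\end{prop}
\begin{proof}
Since $P_X$ is $w^*$-continuous, it suffices by Goldstine's theorem to test \eqref{tau} for $P_X$ on matrices over $i_{X^{**}}(X^{**})$. This is (ii), and Lemma \ref{james} shows that (ii) is equivalent to (iii). In the same way, $\norm{2P_Z-I}=\norm{2i_Z^{**}-i_{Z^{**}}}$, which gives the last assertion.
\end{proof}

By the Hahn--Banach theorem, an obstruction in a subspace yields one in the whole space. In particular subspaces of strict $u$-ideals are strict $u$-ideals. Part (i) of the next result is due to Sharma; the criterion gives a short proof of it.

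\begin{prop}\label{stability}
An operator space $X$ is right $M$-embedded in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is a subspace or a quotient of $M_m(Y)$, with $Y$ right $M$-embedded.
\item[(ii)] $X$ is a $c_0$-sum of right $M$-embedded spaces.
\item[(iii)] Every separable subspace of $X$ is right $M$-embedded.
\item[(iv)] For all $n$ and $\epsilon>0$ there are a right $M$-embedded space $Y$ and a linear map $J:X\to Y$ with $\norm{J(x)}\le\norm{x}\le(1+\epsilon)\norm{J(x)}$ for $x\in M_n(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) \ Inequality \eqref{bidual} for $M_m(Y)$ is a special case of that for $Y$. Obstructions extend from subspaces. They also lift from quotients, with an arbitrarily small loss in $\delta$.

(ii) \ Let $X=\oplus_i^0X_i$, so that $X^{**}=\oplus_i^\infty X_i^{**}$. For a finite set $\sigma$ of indices, let $a_\sigma$ be the part of $a$ supported on $\sigma$. The space $X$ is the finite $\ell^\infty$-sum of the $X_i$, $i\in\sigma$, and of one more summand, in which $a_\sigma$ vanishes. Hence the left side of \eqref{bidual}, with $a_\sigma$ in place of $a$, is at most $\norm{\left[\begin{smallmatrix}a\\ b\end{smallmatrix}\right]}$. Now use that $i_X^{**}(a_\sigma)\to i_X^{**}(a)$ in the $w^*$-topology.

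(iii) \ A column obstruction restricts to one in a separable subspace.

(iv) \ Given a column obstruction in $M_{2n,n}(X)$, take $J$ for $2n$ and some $\epsilon<\delta$. The matrices $J(z_k)$, together with Hahn--Banach extensions of $(1+\epsilon)^{-1}\phi_jJ^{-1}$, form a column obstruction for $Y$, which is impossible.
\end{proof}

In (iv) the space $Y$ may depend on $n$. This freedom lies behind the following construction, which supplies most of our examples.

\begin{lemma}\label{renorm}
Let $V$ be completely $M$-embedded and let $Y$ be a reflexive operator space. Let $T_k$ be finite rank maps from $V\oplus^\infty Y$ into operator spaces, with $\sup_k\norm{T_k}_{cb}<\infty$. Suppose that $\norm{T_k(y)}\to0$ for each $y\in Y$, and that
\[
\limsup_k\norm{T_k|_V}_n\le1\qquad\text{for each } n.
\]
Then the space $X=V\oplus Y$, with the matrix norms $\max\{\norm{x},\sup_k\norm{T_k(x)}\}$, is completely $M$-embedded.
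\end{lemma}
\begin{proof}
Each instance of \eqref{bidual} involves finitely many elements of $X^{**}=V^{**}\oplus Y$. They lie in the bidual of a subspace $V\oplus L$ of $X$ with $L\subset Y$ finite dimensional, and both sides of \eqref{bidual} may be computed for this subspace. So we may assume that $\dim Y<\infty$. Then $\norm{T_k|_Y}_{cb}\to0$. Given $n$ and $\epsilon$, there is therefore an $m$ with $\norm{T_k}_n\le1+\epsilon$ for $k>m$. The map $x\mapsto(x,T_1x,\dots,T_mx)$ takes $X$ into the $\ell^\infty$-sum of $V$ and a finite dimensional space, and it satisfies the inequalities in Proposition \ref{stability}(iv). The left-handed argument is the same.
\end{proof}

\section{Injective tensor products of one-sided $M$-embedded spaces}

We will test an operator space against two kinds of completely $M$-embedded spaces. The first kind controls its weakly null sequences.

\begin{lemma}\label{test1}
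Let $Z$ be an operator space, let $f\in\Ball{Z}$, and let $(y_k)_{k\ge1}$ be a weakly null sequence in $\Ball{Z}$ with $\inf_k\norm{f+y_k}>1$. Then there is a separable, minimal, completely $M$-embedded space $X$ such that $Z\itimes X$ is not a strict $u$-ideal.
\end{lemma}
\begin{proof}
The set
\[
K=\{(\gamma_k\phi(y_k))_{k\ge1}:\ \phi\in\Ball{Z^*},\ \abs{\gamma_k}\le1\}
\]
is bounded in $c_0$ and compact for coordinatewise convergence, so it is weakly compact. By the theorem of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{DFJP}, there is a reflexive Banach space $Y$, continuously included in $c_0$, with $K\subset\Ball{Y}$. The coordinate functionals span a dense subspace of $Y^*$, so $Y$ is separable. Since $y_k\ne0$, the unit vectors $e_k$ belong to $Y$.

Apply Lemma \ref{renorm} to $V=c_0$, indexed by $k\ge0$, to $\Min{Y}$, and to the functionals
\[
T_k(t,m)=m_k+\tfrac12(t_k-t_0)\qquad(t\in c_0,\ m\in Y,\ k\ge1).
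\]
The resulting space $X$ is completely M-embedded and minimal, so $Z\itimes X$ carries the Banach space injective norm. Let $\chi_l$ be the indicator of $\{0,\dots,l\}$, and put
\[
z_l=f\otimes(\chi_l,0)+\sum_{k=1}^l y_k\otimes(0,e_k).
\]
Then $(I\otimes T_k)z_l$ equals $y_k$ if $k\le l$, and $-f/2$ if $k>l$. Also, for $\phi\in\Ball{Z^*}$ the two components of $(\phi\otimes I)z_l$ lie in $\Ball{c_0}$ and in $K$. Hence $\norm{z_l}\le1$. For $k\le j<l$ we have
\[
(I\otimes T_{j+1})(2z_k-z_l)=-(f+y_{j+1}).
\]
Composing the contraction $I\otimes T_{j+1}$ with a norming functional for this vector, we obtain a $u$-obstruction.
\end{proof}

\begin{coro}\label{columns}
Let $X$ be $c_0\oplus\ell^2$ with the norm
\[
\norm{(t,m)}=\max\Big\{\norm{t}_\infty,\ \norm{m}_2,\ \sup_{k\ge1}\abs{m_k+\tfrac12(t_k-t_0)}\Big\}
\]
and the minimal operator space structure. Then $X$ is completely $M$-embedded, but $C_\infty(X)$ is neither right nor left $M$-embedded.
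\end{coro}
\begin{proof}
In the proof above take $Z=C_\infty$, an orthonormal sequence $f,y_1,y_2,\dots$, and $Y=\ell^2$.
\end{proof}

The next lemma is about Banach spaces. Inequality \eqref{m1} in its proof is essentially the implication $(m_\infty)\Rightarrow(m_1^*)$ of Kalton and Werner \cite{KW}.

\begin{lemma}\label{kw}
Let $Z$ be a Banach space with separable dual. Suppose that $\limsup_k\norm{f+y_k}\le1$ for every $f\in\Ball{Z}$ and every weakly null sequence $(y_k)$ in $\Ball{Z}$. Let $F\subset Z$ be finite dimensional, and let $(x_k)$ be a bounded sequence in $Z$ with $\dist(x_k,F)\le1$, all of whose $w^*$-cluster points lie in $\Ball{Z^{**}}$. Then $\limsup_k\norm{x_k}\le1$.
\end{lemma}
\begin{proof}
Choose $\phi_k\in\Ball{Z^*}$ with $\phi_k(x_k)=\norm{x_k}$. Passing to a subsequence, we may assume that $\norm{x_k}$ tends to the upper limit in question, that $\phi_k=\phi+\psi_k$ with $(\psi_k)$ $w^*$-null, and that $\tau(\chi)=\lim_k\norm{\chi+\psi_k}$ exists for all $\chi\in Z^*$. Let $r=\inf\tau$.

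Let $(G_j)$ be increasing finite dimensional subspaces of $Z^*$ with dense union. By compactness, $\liminf_k\dist(\psi_k,G_j)\ge r$ for each $j$. So there are $k_1<k_2<\cdots$ and $y_j\in\Ball{Z}$, annihilated by $G_j$, with $\re\psi_{k_j}(y_j)\ge r-1/j$. The sequence $(y_j)$ is weakly null. Evaluating $\chi+\psi_{k_j}$ at $f+y_j$, for $f\in\Ball{Z}$, gives $\tau(\chi)\ge\norm{\chi}+r$. Hence a minimizing sequence for the continuous function $\tau$ tends to $0$, so $r=\tau(0)$ and
\begin{equation}\label{m1}
\norm{\phi}+\tau(0)\le\tau(\phi)\le1.
\end{equation}
The hypothesis on cluster points gives $\limsup_k\abs{\phi(x_k)}\le\norm{\phi}$. Since $\psi_k\to0$ uniformly on bounded subsets of $F$, and $\dist(x_k,F)\le1$, we also have $\limsup_k\abs{\psi_k(x_k)}\le\tau(0)$. Adding these and using \eqref{m1} finishes the proof.
\end{proof}

The second kind of test space yields an estimate which is uniform over all matrix levels. We write $q_F$ for the quotient map $E\to E/F$.

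\begin{lemma}\label{test2}
Let $E$ be a separable operator space such that $E\itimes X$ is a strict $u$-ideal for every separable completely $M$-embedded $X$. Then for every finite dimensional $F\subset E$ and every $\epsilon>0$ there is a complete contraction $u$ from $E$ into a matrix algebra such that
\begin{equation}\label{split}
\norm{x}\le(1+\epsilon)\max\{\norm{u(x)},\norm{q_F(x)}\}\qquad(x\in M_n(E),\ n\ge1).
\end{equation}
\end{lemma}
\begin{proof}
Taking $X=\mathbb{C}$, we see that $E$ is a strict $u$-ideal. It follows that $E^*$ is separable (see \cite{GKS}). Indeed, let $G\subset E^*$ be a separable norming subspace and let $\xi\in G^\perp$. Each $\phi\in\Ball{E^*}$ is the $w^*$-limit of a net in $\Ball{G}$. If $\Phi\in E^{***}$ is a cluster point of this net, then $2\abs{\xi(\phi)}=\abs{\langle2i_E^{**}\xi-i_{E^{**}}\xi,\Phi\rangle}\le\norm{\xi}$. So $\xi=0$ and $G=E^*$.

Next, $M_N(E)\itimes X=E\itimes M_N(X)$, and $M_N(X)$ is completely $M$-embedded when $X$ is. So by Lemma \ref{test1}, every $Z=M_N(E)$ satisfies the hypotheses on $Z$ in Lemma \ref{kw}.

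Suppose that the conclusion fails for some $F$ and $\epsilon$; we may assume $\epsilon\le1$. Let $(v_i)$ be a sequence of complete contractions from $E$ into matrix algebras which contains a norm dense subset of the unit ball of each $CB(E,M_m)=M_m(E^*)$. Since \eqref{split} fails for $v_1\oplus\dots\oplus v_k$, there are $x_k=y_k+f_k\in M_{n_k}(E)$ with
\[
\norm{x_k}=1+\epsilon,\qquad \max_{i\le k}\norm{v_i(x_k)}\le1,\qquad\norm{y_k}\le1,\qquad f_k\in M_{n_k}(F).
\]
Thus $\norm{f_k}\le3$, and $\limsup_k\norm{v(x_k)}\le1$ for every complete contraction $v$ from $E$ into a matrix algebra. Put $F_0=F$, and let $F_k$ be the span of the entries of $x_k$. The matrices $x_k$ and $f_k$ correspond to maps $\tilde x_k:F_k^*\to M_{n_k}$ and $\tilde f_k:F_0^*\to M_{n_k}$, whose completely bounded norms are $\norm{x_k}$ and $\norm{f_k}$. We claim that
\begin{equation}\label{levels}
\limsup_k\norm{\tilde x_k}_N\le1\qquad\text{for each } N.
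\end{equation}
The number $\norm{\tilde x_k}_N$ is the supremum of $\norm{v(x_k)}$ over complete contractions $v:F_k\to M_N$. A vector in $\mathbb{C}^{n_k}\otimes\mathbb{C}^N$ lies in $H\otimes\mathbb{C}^N$ for some $H$ of dimension at most $N$. Hence there are contractions $\alpha_k\in M_{N,n_k}$ and $\beta_k\in M_{n_k,N}$ such that $x_k'=\alpha_kx_k\beta_k\in M_N(E)$ satisfies $\norm{\tilde x_k}_N\le\norm{x_k'}$. Clearly $\dist(x_k',M_N(F))\le1$. If $\xi\in M_N(E^{**})=CB(E^*,M_N)$ is a $w^*$-cluster point of $(x_k')$, then $\norm{v^{**}(\xi)}\le1$ for all $m$ and all $v\in\Ball{M_m(E^*)}$, that is, $\norm{\xi}\le1$. Lemma \ref{kw} now gives \eqref{levels}.

Put $\theta=\epsilon/3$ and $V=\oplus^0_{k\ge0}F_k^*$, and define $T_k:V\to M_{n_k}$, for $k\ge1$, by
\[
T_k(w)=\frac{\tilde x_k(w_k)-\theta\tilde f_k(w_0)}{1+\epsilon}.
\]
By \eqref{levels}, $\limsup_k\norm{T_k}_N\le(1+3\theta)/(1+\epsilon)=1$ for each $N$. Let $X$ be the separable completely $M$-embedded space given by Lemma \ref{renorm}, with $Y=\{0\}$. Let $\iota_k\in F_k\itimes F_k^*$ be the norm one tensor corresponding to the identity map, and put $z_l=\iota_0+\dots+\iota_l\in E\itimes X$. Then $z_l$ has norm one in $E\itimes V$, and
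\[
(1+\epsilon)(I\otimes T_k)z_l=\begin{cases}x_k-\theta f_k&\text{if } k\le l,\\ -\theta f_k&\text{if } k>l.\end{cases}
\]
Since $x_k-\theta f_k=(1-\theta)x_k+\theta y_k$, we get $\norm{z_l}\le1$ in $E\itimes X$. For $k\le j<l$, however,
\[
(I\otimes T_{j+1})(2z_k-z_l)=-\frac{x_{j+1}+\theta f_{j+1}}{1+\epsilon}=-\frac{(1+\theta)x_{j+1}-\theta y_{j+1}}{1+\epsilon},
\]
and this has norm at least $1+\theta\epsilon/(1+\epsilon)$. As before we obtain a $u$-obstruction in $E\itimes X$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{embed}
A separable operator space $E$ which satisfies the conclusion of Lemma \ref{test2} embeds almost completely isometrically in $\K_0$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and $\epsilon_k>0$ with $\prod_k(1+\epsilon_k)\le1+\epsilon$. Let $(F_k)$ be increasing finite dimensional subspaces with dense union, put $q_k=q_{F_k}$, and let $u_k:E\to M_{N_k}$ satisfy \eqref{split} for $F_k$ and $\epsilon_k$. For each matrix $x$ over $E$ we have $\norm{q_k(x)}\to0$, and therefore $\norm{u_k(x)}\to\norm{x}$.

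Fix $k$, and regard $E/F_k$ as a subspace of some $B(H)$. By \eqref{split}, the map $u_k(x)\oplus q_k(x)\mapsto u_{k+1}(x)$ is well defined, with completely bounded norm at most $1+\epsilon_k$. By the extension and representation theorems for completely bounded maps \cite[Section 1.2]{BLM}, there are a unital $*$-representation $\rho$ of $M_{N_k}\oplus B(H)$ on a Hilbert space $L$, and contractions $\alpha,\beta:\mathbb{C}^{N_{k+1}}\to L$, such that
\[
u_{k+1}(x)=(1+\epsilon_k)\,\alpha^*\rho\big(u_k(x)\oplus q_k(x)\big)\beta\qquad(x\in E).
\]
The space $L$ splits as $L_1\oplus L_2$, with $\rho(a\oplus b)=\rho_1(a)\oplus\rho_2(b)$. Let $p$ be the projection onto the finite dimensional subspace of $L_2$ spanned by the $L_2$-components of the ranges of $\alpha$ and $\beta$. Then $w_k=p\,\rho_2(q_k(\cdot))\,p$ maps $E$ into a matrix algebra, and $u_{k+1}(x)=(1+\epsilon_k)\alpha^*\big(\rho_1(u_k(x))\oplus w_k(x)\big)\beta$. So for all matrices $x$ over $E$,
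\[
\norm{w_k(x)}\le\norm{q_k(x)},\qquad \norm{u_{k+1}(x)}\le(1+\epsilon_k)\max\{\norm{u_k(x)},\norm{w_k(x)}\}.
\]
By the first inequality, $J=(u_1,w_1,w_2,\dots)$ is a complete contraction into a $c_0$-sum of matrix algebras, and such a sum is a subspace of $\K_0$. By the second inequality and induction, $\norm{u_k(x)}\le(1+\epsilon)\norm{J(x)}$ for all $k$. Hence $\norm{x}\le(1+\epsilon)\norm{J(x)}$.
\end{proof}

\begin{thm}\label{injective}
For an operator space $E$ the following are equivalent:
\begin{enumerate}
\item[(i)] $E\itimes X$ is right $M$-embedded for every right $M$-embedded $X$.
\item[(ii)] $E\itimes X$ is completely $M$-embedded for every completely $M$-embedded $X$.
\item[(iii)] $E\itimes X$ is a strict $u$-ideal for every separable completely $M$-embedded $X$.
\item[(iv)] Every separable subspace of $E$ embeds almost completely isometrically in $\K_0$.
\end{enumerate}
\end{thm}
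\begin{proof}
Each of (i) and (ii) implies (iii). Condition (iii) passes to subspaces of $E$, so it implies (iv) by Lemmas \ref{test2} and \ref{embed}.

Assume (iv), and let $X$ be right $M$-embedded. By parts (i) and (ii) of Proposition \ref{stability}, so is $\K_0\itimes X=\oplus_n^0M_n(X)$. A separable subspace of $E\itimes X$ lies in $E_0\itimes X$ for some separable $E_0\subset E$, so it embeds almost completely isometrically in $\K_0\itimes X$. Parts (iv) and (iii) of the same proposition show that $E\itimes X$ is right $M$-embedded. This proves (i), and together with its left-handed version it proves (ii).
\end{proof}

{\bf Remarks.} 1) \ For finite dimensional $E$, condition (iv) says that $E$ is $1$-exact in the sense of \cite{P1}. So the $1$-exact spaces are precisely the finite dimensional spaces which can replace $M_{m,n}$ in \cite[Proposition 2.7(i)]{Sh}.

2) \ The theorem describes the spaces $E$ which work for all $X$ at once. It does not classify the individual spaces $X$ for which $C_\infty(X)$ is right $M$-embedded. By \cite{Sh}, these include the right $M$-embedded ternary rings of operators.

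\section{Haagerup and projective tensor products}

For the Haagerup tensor product the decisive issue is reflexivity. Examples of reflexive and non-reflexive Haagerup tensor products, and a duality related to the next lemma, may be found in \cite{Ru}.

\begin{lemma}\label{hdual}
If $C_\infty(E^*)$ is reflexive, then $(X\htimes E)^*=X^*\htimes E^*$ for every operator space $X$.
\end{lemma}
\begin{proof}
A bounded functional on $X\htimes E$ has the form $x\otimes y\mapsto\sum_{i}f_i(x)g_i(y)$, where the finite subrows of $(f_i)\subset X^*$ and the finite subcolumns of $(g_i)\subset E^*$ are uniformly bounded \cite[Section 1.6]{BLM}. It suffices to show that for each $\delta>0$, all finite subcolumns of $(g_i)$ avoiding a suitable finite set have norm less than $\delta$. For then $\sum_if_i\otimes g_i$ converges in $X^*\htimes E^*$.

If this fails, we can stack infinitely many disjoint finite subcolumns of norm at least $\delta$. The resulting column is not in $C_\infty(E^*)$. But its truncations are bounded, so they have a weak cluster point in $C_\infty(E^*)$, and this cluster point has the same entries as the column. This is a contradiction.
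\end{proof}

\begin{lemma}\label{R2}
If $R_2\htimes Z$ is right $M$-embedded, then $Z$ is reflexive.
\end{lemma}
\begin{proof}
We have $(R_2\htimes Z)^{(4)}=R_2\htimes Z^{(4)}$, and the canonical projection is $I\otimes P_Z$. Let $\xi\in Z^{**}$ and $v=i_{Z^{**}}\xi$, and let $e_1,e_2$ be the basis of $R_2$. The column with entries $e_1\otimes v$ and $e_2\otimes v$ has norm $\norm{v}$, because $\left[\begin{smallmatrix}e_1\\ e_2\end{smallmatrix}\right]$ is the identity of $M_2$. By \eqref{sym},
\[
\norm{v}^2\ge\norm{e_1\otimes P_Zv+e_2\otimes(v-P_Zv)}^2\ge\norm{P_Zv}^2+\norm{v-P_Zv}^2.
\]
The last inequality holds since $(R_2\htimes V)^*=C_2(V^*)$, and the norm of a column is at most the $\ell^2$-sum of the norms of its entries. But $P_Zv=i_Z^{**}\xi$ has the same norm as $v$. So $v=P_Zv\in Z^{\perp\perp}$, which means that $\xi\in Z$.
\end{proof}

\begin{thm}\label{haagerup}
For an operator space $E$ the following are equivalent:
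\begin{enumerate}
\item[(i)] $X\htimes E$ is right $M$-embedded for every right $M$-embedded $X$.
\item[(ii)] $C_\infty(E)$ and $C_\infty(E^*)$ are reflexive.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) \ The spaces $R_2\htimes C_\infty$ and $R_2\htimes R_\infty$ are isomorphic to $\ell^2$, so they are right $M$-embedded. By (i), associativity and Lemma \ref{R2}, both $C_\infty\htimes E=C_\infty(E)$ and $R_\infty\htimes E$ are reflexive. Hence so is $C_\infty(E^*)\subset(R_\infty\htimes E)^*$.

(ii)$\Rightarrow$(i) \ The space $E$ is reflexive, so Lemma \ref{hdual} applies to both $E$ and $E^*$. Using it four times gives $(X\htimes E)^{(4)}=X^{(4)}\htimes E$. On elementary tensors one sees that the canonical maps of $X\htimes E$ and of its dual are $i_X\otimes I$ and $i_{X^*}\otimes I$. Thus $P_{X\htimes E}=P_X\otimes I$. We finish as in \cite[Theorem 5.38]{BZ}. By \eqref{tau}, $P_X\oplus I$ is completely contractive on $C_2(X^{(4)})$. Its tensor product with the identity is therefore completely contractive on $C_2(X^{(4)})\htimes E=C_2(X^{(4)}\htimes E)$, and this is \eqref{tau} for $P_X\otimes I$.
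\end{proof}

{\bf Examples.} We use the interpolation formulas in \cite[Chapter 1]{P2}. For $0<\theta<1$ let $E_\theta=(C_\infty,R_\infty)_\theta$. Then $E_\theta^*=E_{1-\theta}$, and $C_\infty(E_\theta)$ is isometric to the reflexive Schatten class $(S^2,\K(\ell^2))_\theta$. So the theorem applies to $E_\theta$, and in particular to $OH=E_{1/2}$. By associativity it also applies to $S^p=E_{1/p}\htimes E_{1-1/p}$, for $1<p<\infty$. Thus if $X$ is right $M$-embedded, so is every quotient of a subspace of $\K_0\itimes(X\htimes S^p)$.

\begin{thm}\label{projective}
For an operator space $E\ne\{0\}$ the following are equivalent:
\begin{enumerate}
\item[(i)] $E\htimes X$ is right $M$-embedded for every right $M$-embedded $X$.
\item[(ii)] $E\ptimes X$ is right $M$-embedded for every right $M$-embedded $X$.
\item[(iii)] $E$ is completely isometric to $C_n$ for some finite $n$.
\end{enumerate}
\end{thm}
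\begin{proof}
Since $C_n\htimes X=C_n(X)$ and $C_n\ptimes X=X\htimes C_n$, (iii) implies (i) and (ii). Assume now (i) or (ii), and write $\otimes_\beta$ for the tensor product in question. In either case $E\otimes_\beta C_2=E\htimes C_2$.

Let $X\subset C_2(\ell^\infty)$ consist of the columns $(w1,t)^T$ with $w\in\mathbb{C}$ and $t\in c_0$. Let $Q_l$ be left multiplication by the projection ${\rm diag}(1,\chi_l)$, where $\chi_l$ is the indicator of $\{0,\dots,l\}$. This is a finite rank complete left $M$-projection on $X$, so $Q_l^{**}$ satisfies \eqref{tau}. For $a\in M_n(X^{**})$, the matrices $Q_l^{**}a$ lie in $M_n(X)$ and converge to $a$ in the $w^*$-topology. Since $i_X^{**}$ and $i_{X^{**}}$ agree on $X$, we obtain \eqref{bidual} in the limit. So $X$ is right $M$-embedded, and hence so is $E\otimes_\beta X$.

Define complete contractions $s_l:C_2\to X$ and $r_j:X\to C_2$ by
\[
s_l(w,w')^T=(w1,w'\chi_l)^T,\qquad r_j(w1,t)^T=(w,t_{j+1})^T.
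\]
For $k\le j<l$ we have $r_js_l=I$, while $r_js_k$ is the projection $p$ onto the first coordinate. Suppose that \eqref{tau} failed for $I\otimes p$ at a norm one matrix $z\in M_{2n,n}(E\htimes C_2)$. Then the matrices $(I\otimes s_l)z$, with the maps $I\otimes r_j$ followed by a norming functional, would form a column obstruction for $E\otimes_\beta X$. So $I\otimes p$ is a complete left $M$-projection on $E\htimes C_2$.

Unitaries act completely isometrically on $C_2$, so the same holds for every rank one orthogonal projection $p'$. Choose $p'$ so that $2p'-I$ interchanges $e_1$ and $e_2$. By \eqref{sym}, for $x_1,x_2\in M_n(E)$,
\[
\norm{x_1\otimes e_1+x_2\otimes e_2}=\norm{\col{x_1\otimes e_1}{x_2\otimes e_2}}=\norm{\col{x_1\otimes e_2}{x_2\otimes e_2}}=\norm{\col{x_1}{x_2}}.
\]
Thus the flip $E\htimes C_N\to C_N\htimes E$ is a complete isometry for $N=2$, and by associativity whenever $N$ is a power of $2$. The norm of $C_N(E)$ is at most that of the $\ell^2$-sum $\ell^2_N(E)$. The norm of $E\htimes C_N$ is at least that of $\ell^2_N(E)$, because its dual is $R_N(E^*)$. Hence, isometrically and for all $N$,
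\begin{equation}\label{l2}
E\htimes C_N=\ell^2_N(E)=C_N(E).
\end{equation}

The norm of $C_2(E)$ is invariant under scalar unitaries, so \eqref{l2} gives the parallelogram law, and $E$ is isometric to a Hilbert space $H$. For $x\in M_n(E)$, the norm of $x$ in $M_n(H_c)$ is the supremum of $\norm{x\gamma}_{\ell^2_n(E)}$ over unit columns $\gamma\in C_n$. By \eqref{l2} this is at most $\norm{x}$, so the identity $E\to H_c$ is completely contractive. If $W\subset E$ is finite dimensional, then \eqref{l2} and duality give $R_N(W^*)=\ell_N^2(W^*)$. The same argument with rows shows that the identity $W^*\to(W^*)_r=(W_c)^*$ is completely contractive, and hence so is $W_c\to W$. Therefore $E=H_c$.

Finally, suppose that $H$ is infinite dimensional. Then (i) contradicts Corollary \ref{columns}. Also (ii) contradicts Theorem \ref{haagerup}, because $E\ptimes Y=Y\htimes E$ for all $Y$, and $C_\infty(E^*)$ contains $\K(\ell^2)$.
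\end{proof}

\section{Local reflexivity of one-sided $M$-embedded spaces}

We say that $X$ has the {\em $\lambda$-completely bounded approximation property} ($\lambda$-CBAP) if its identity map is a point-norm limit of finite rank maps $S_\alpha$ with $\norm{S_\alpha}_{cb}\le\lambda$. The space $X$ is {\em $c$-locally reflexive} if every complete contraction $u:W\to X^{**}$, with $W$ finite dimensional, is a point-$w^*$ limit of maps $u_\alpha:W\to X$ with $\norm{u_\alpha}_{cb}\le c$. The threshold $2$ in the next theorem also occurs in the work of Godefroy and Saphar \cite{GS} on approximation properties of Banach spaces.

\begin{thm}\label{lr}
Let $1\le\lambda<2$. A right or left $M$-embedded space with the $\lambda$-CBAP is $\frac{\lambda}{2-\lambda}$-locally reflexive.
\end{thm}
\begin{proof}
Let $X$ be such a space, with $(S_\alpha)$ as above. Passing to a subnet, we may assume that $S_\alpha^{**}\to T$ in the point-$w^*$ topology, where $\norm{T}_{cb}\le\lambda$ and $Ti_X=i_X$. The map $\tilde T=i_{X^*}^*T^{**}:X^{(4)}\to X^{**}$ satisfies
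\[
\tilde Ti_{X^{**}}=T,\qquad \tilde Ti_X^{**}=i_{X^*}^*(Ti_X)^{**}=(i_X^*i_{X^*})^*=I.
\]
Therefore $2I-T=\tilde T(2P_X-I)i_{X^{**}}$. Since $2P_X-I$ is a complete isometry, $\norm{I-T/2}_{cb}\le\lambda/2<1$. By the Neumann series, $T$ is invertible and $\norm{T^{-1}}_{cb}\le1/(2-\lambda)$. If $u:W\to X^{**}$ is a complete contraction, then the maps $S_\alpha^{**}T^{-1}u$ take values in $X$, have completely bounded norm at most $\lambda/(2-\lambda)$, and converge to $u$ in the point-$w^*$ topology.
\end{proof}

For the converse we use Pisier's estimate \cite{P1} for the operator space dual $\ell^1_d$ of $\ell^\infty_d$: if $J$ is an isomorphism from $\ell^1_d$ onto a subspace of a matrix algebra, and $d\ge2$, then $\norm{J}_{cb}\norm{J^{-1}}_{cb}\ge d/(2\sqrt{d-1})$.

\begin{lemma}\label{sigma}
For each $\eta>0$ there are $d\in\mathbb{N}$ and maps $\sigma_k$ $(k\ge1)$ from $W=\ell^\infty_d$ into operator spaces such that $\norm{\sigma_k}_{cb}=1$, $\norm{\sigma_k}_k\le\eta$, and $\norm{\sigma_{k+1}(w)}\le\norm{\sigma_k(w)}$ for all matrices $w$ over $W$.
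\end{lemma}
\begin{proof}
Choose $d$ with $d/(2\sqrt{d-1})>2/\eta$. Fix $j$, and let $w_1,\dots,w_r$ be a $\frac12$-net in the unit ball of $M_j(W)=CB(W^*,M_j)$. The map $w_1\oplus\dots\oplus w_r$ is an injective complete contraction from $W^*$ into a matrix algebra. By Pisier's estimate, there is a norm one matrix $x\in M_n(W^*)$, for some $n$, with $\norm{w_i(x)}\le\eta/2$ for all $i$. The corresponding map $\rho_j:W\to M_n$ satisfies $\norm{\rho_j}_{cb}=1$ and $\norm{\rho_j}_j\le2\max_i\norm{\rho_j(w_i)}\le\eta$. Now let $\sigma_k=\oplus_{j\ge k}\rho_j$.
\end{proof}

\begin{thm}\label{sharp}
There are completely $M$-embedded operator spaces $X_\lambda$, for $1\le\lambda\le2$, each isometric to $c_0$, such that $X_\lambda$ has the $\lambda$-CBAP and
\begin{enumerate}
\item[(i)] if $\lambda<2$, then $X_\lambda$ is not $c'$-locally reflexive for any $c'<\lambda/(2-\lambda)$;
\item[(ii)] $X_2$ is not $c'$-locally reflexive for any finite $c'$.
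\end{enumerate}
\end{thm}
\begin{proof}
(i) \ Put $c=\lambda/(2-\lambda)$ and $s=\lambda-1$, so that $c-1-cs=s$. Take $W$ and $\sigma_k$ from Lemma \ref{sigma}, with $\eta=1/(2c)$. On $V=\oplus^0_{k\ge0}W$ define
\[
T_k(x)=\sigma_k\big(cx_0-(c-1)x_k\big)\qquad(k\ge1).
\]
Then $\norm{T_k}_{cb}\le2c$, and $\norm{T_k}_n\le1$ for $k\ge n$. Let $X_\lambda$ be the completely $M$-embedded space given by Lemma \ref{renorm}, with $Y=\{0\}$. Only the $T_k$ with $k<n$ can affect the norm of $M_n(X_\lambda)$. In particular $X_\lambda$ is isometric to $V=c_0$.

For $N\ge1$ define
\[
S_N(x)=(x_0-sx_N,\ \dots,\ x_{N-1}-sx_N,\ 0,\ 0,\ \dots).
\]
These maps have finite rank and converge pointwise to the identity. Let $x$ be in the unit ball of $M_n(X_\lambda)$. Each coordinate of $S_N(x)$ has norm at most $1+s$. For $1\le k<N$ we have $T_kS_N(x)=T_k(x)-s\sigma_k(x_N)$, which has norm at most $1+s$. For $k\ge N$,
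\[
\norm{T_kS_N(x)}=\norm{\sigma_k(cx_0-csx_N)}\le\norm{\sigma_N(cx_0-csx_N)}=\norm{T_N(x)+s\sigma_N(x_N)}\le1+s.
\]
So $\norm{S_N}_{cb}\le\lambda$, and $X_\lambda$ has the $\lambda$-CBAP.

Define $u:W\to X_\lambda^{**}$ by $u(w)=(w,w,\dots)$. If $w\in M_n(W)$, then $u(w)$ is the $w^*$-limit of its truncations $(w,\dots,w,0,\dots)$. A truncation of length at least $n$ has norm $\norm{w}$, since $T_k$ maps it to $\sigma_k(w)$ for $k<n$. So $u$ is a complete contraction. Now let $v:W\to X_\lambda$ be any linear map, with coordinates $v_k:W\to W$. Since $W$ is finite dimensional, $\norm{v_k}_{cb}\to0$. Hence
\[
\norm{v}_{cb}\ge\limsup_k\norm{T_kv}_{cb}=c\,\limsup_k\norm{\sigma_kv_0}_{cb}\ge c\,(1-\norm{v_0-I}_{cb}).
\]
Along a net of such maps $v$ converging to $u$ in the point-$w^*$ topology, we have $\norm{v_0-I}_{cb}\to0$, and so $\liminf\norm{v}_{cb}\ge c$.

(ii) \ Let $X_2=\oplus^0_{m\ge1}X_{2-1/m}$. It is isometric to $c_0$, and it is completely $M$-embedded by Proposition \ref{stability}(ii). Finite direct sums of the maps $S_N$ show that it has the $2$-CBAP. If it were $c'$-locally reflexive, then so would be each of its summands, contrary to (i).
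\end{proof}

{\bf Remarks.} 1) \ By Theorems \ref{lr} and \ref{sharp}, the completely contractive approximation property forces a one-sided $M$-embedded space to be locally reflexive (with constant $1$), and the $\lambda$-CBAP does not for any $\lambda>1$.

2) \ In the proof of \cite[Corollary 3.8]{Sh}, the unique extension property is used to conclude that the map $T$ in the proof of Theorem \ref{lr} is the identity. That step needs $T$ to be contractive. For the maps $S_N$ above one has $Tu=(2-\lambda)u$. We have not used that corollary.

\end{document}
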